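\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand\subset{\subseteq}
\renewcommand\phi{\varphi}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\colen}{colen}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\def\torus{\mathbf{T}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
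\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sH{\mathsf{H}}

\begin{document}

\title{Bounds for biased multilinear maps of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi : A_1 \times \cdots \times A_k \to \R/\Z$ be a multilinear map of finite abelian groups with bias at least $\eps$. Eberhard proved that $\phi$ is a sum of boundedly many maps, each factoring through multiplication modulo a bounded prime power $q$. We determine both bounds up to constants depending on $k$: the number of maps can be taken to be $O(\log(1/\eps))$, with every $q \ll \eps^{-1} \log^{k-2}(2/\eps)$. At the same time the sum of the logarithms of the moduli is within a factor $O((\log\log(16/\eps))^2)$ of the lower bound $\log(1/\bias(\phi))$. That factor disappears if the groups may be replaced by covers.
\end{abstract}

\maketitle
\tableofcontents

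\section{Introduction}

Let $k \geq 2$ and let $A_1, \dots, A_k$ be finite abelian groups. For $I \subset [k] = \{1, \dots, k\}$ put $A_I = \prod_{i \in I} A_i$ and $x_I = (x_i)_{i \in I}$. A multilinear map $\phi : A_{[k]} \to \torus = \R/\Z$ has \emph{bias}
\[
  \bias(\phi) = \E_{x \in A_{[k]}} \exp(2\pi i \phi(x)) = \P_{x_{[k-1]}}\bigl(\phi(x_{[k-1]}, \cdot) \equiv 0\bigr).
\]
Given a prime power $q$, let $m_q(x,y) = xy/q \bmod 1$ on $(\Z/q\Z)^2$. The map $\phi$ \emph{factors through} $m_q$ if $\phi(x) = m_q(f(x_I), g(x_{I^c}))$ for some $\emptyset \neq I \subsetneq [k]$ and multilinear $f$ and $g$ with values in $\Z/q\Z$. If $\phi = \phi_1 + \cdots + \phi_r$ with $\phi_i$ factoring through $m_{q_i}$, we speak of a \emph{decomposition with moduli} $q_1, \dots, q_r$. By \cite[Corollary~2.6]{E}, every decomposition satisfies
\begin{equation}\label{eq:easy}
  q_1 \cdots q_r \geq \bias(\phi)^{-1}.
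\end{equation}
Our subject is the converse.

For vector spaces over a finite field this is the comparison of partition rank with the analytic rank of Gowers and Wolf \cite{GW}. A qualitative converse goes back to Green and Tao \cite{GT}. Janzer \cite{J} and Mili\'cevi\'c \cite{M1} obtained polynomial bounds, Cohen and Moshkovitz \cite{CM} a linear bound over large fields, and Moshkovitz and Zhu \cite{MZ1} a bound that is linear up to a logarithm. Very recently Chen and Ye \cite{CY} proved a linear bound over every finite field. For general groups there is the following theorem.

\begin{theorem}[Eberhard {\cite[Theorem~1.2]{E}}]\label{thm:E}
If $\bias(\phi) \geq \eps > 0$ then $\phi$ has a decomposition in which both $r$ and the moduli are bounded in terms of $\eps$ and $k$.
\end{theorem}

The proof reduces to the field case by an induction on the exponent, in which the bias deteriorates at every step, and no explicit bounds are given. Trilinear forms on powers of a cyclic $2$-group are treated in \cite[Theorem~16.8]{M3}. We know of no quantitative version for arbitrary groups.

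We find the correct order of both bounds in Theorem~\ref{thm:E}. All implied constants in this paper depend only on $k$.

\begin{theorem}\label{thm:main}
If $\phi : A_{[k]} \to \torus$ is multilinear and $\bias(\phi) \geq \eps > 0$, then $\phi$ has a decomposition with moduli $q_1, \dots, q_r$ such that
\begin{enumerate}[(1)]
  \item $r \ll \log(1/\eps)$,
  \item $q_i \ll \eps^{-1} \log^{k-2}(2/\eps)$ for each $i$,
  \item $\log (q_1 \cdots q_r) \ll \log(1/\eps)\, (\log\log(16/\eps))^2$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are best possible for every $k$ (Section~\ref{sec:opt}). As a consequence we get a quantitative form of \cite[Corollary~1.3]{E}, the statement used in the study of probabilistically nilpotent groups in \cite{ES}.

\begin{corollary}\label{cor:kernel}
Let $F : A_{[k-1]} \to B$ be a multilinear map of finite abelian groups with $\P(F = 0) \geq \eps > 0$. Then
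\[
  F(x) = \sum_{\emptyset \neq I \subset [k-1]} G_I(g_I(x_I), x_{[k-1] \setminus I})
\]
for multilinear maps $g_I$ and $G_I$, where the codomain of $g_I$ has $O(\log(1/\eps))$ generators and $\log |\cod(g_I)| \ll \log(1/\eps) (\log\log(16/\eps))^2$.
\end{corollary}

In view of \eqref{eq:easy}, the ideal form of (3) would be $q_1 \cdots q_r \leq \eps^{-O(1)}$. We have not proved this in general, but we can prove it in two situations. In the first the groups are arbitrary and we pass to covers, which does not change the bias.

\begin{theorem}\label{thm:cover}
If $\bias(\phi) \geq \eps > 0$, there are surjections $\tilde A_i \to A_i$ of finite abelian groups such that the pullback of $\phi$ has a decomposition with $q_1 \cdots q_r \leq \eps^{-O(1)}$.
\end{theorem}

For $k = 3$ it follows that $\phi$ vanishes on a product of subgroups of total index $\eps^{-O(1)}$. The second situation is covered by the following more precise result for $p$-groups.

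\begin{theorem}\label{thm:p}
Suppose $A_1, \dots, A_k$ have exponent dividing $p^n$, where $n \geq 1$, and that their cyclic factors have at most $n'$ different orders. Let $a = \log_p \bias(\phi)^{-1}$. Then $\phi$ has a decomposition with all $q_i$ dividing $p^n$, with $r \ll a$, and with
\[
  \log_p(q_1 \cdots q_r) \ll a \cdot \min(n', \log 2n) \cdot (1 + \log_p n).
\]
\end{theorem}

So the ideal bound holds, for example, for free $\Z/p^n\Z$-modules with $n \leq p^{O(1)}$. The case $n = 1$ is the theorem of Chen and Ye for prime fields. We do not assume that theorem.

The proof has two halves. We first lift $\phi$ to $p$-adic lattices and allow denominators. The formal inverse function theorem, applied at a point where the relevant equations are nearly smooth, then gives a linear bound (Sections \ref{sec:jets} and \ref{sec:lattice}). The factors obtained in this way need not be well defined on the groups $A_i$. We repair this in Section~\ref{sec:pairs} by an iteration that doubles the $p$-adic precision at each step.

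Several ideas come from the field case. Differentiating at a well-chosen point to produce a decomposition is due to Cohen and Moshkovitz \cite{CM} and was developed in \cite{MZ1}. The strategy of removing a structured part so as to halve the analytic rank was proposed by Moshkovitz and Zhu \cite{MZ2} and carried out in \cite{CY}. Both of those papers control ranks near a point by interpolation, and Lemma~\ref{lem:point} is a relative of their estimates. Polynomial solutions of multilinear systems were used in \cite{BL}, and random substitution of variables in \cite{M2}.

\section{Basic properties of rank on lattices}

From now on $d = k-1$. We need three facts about bias.

\begin{lemma}\label{lem:bias}
Let $F, F' : A_{[j]} \to B$ be multilinear maps of finite abelian groups.
\begin{enumerate}[(1)]
  \item If $F \neq 0$ then $\P(F = 0) \leq 1 - 2^{-j}$.
  \item If $G$ is multiaffine with $j$-linear part $F$ then $\P(G = 0) \leq \P(F = 0)$.
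  \item $\P(F + F' = 0) \geq \P(F = 0)\, \P(F' = 0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
These follow from \cite[Lemmas 2.1--2.3]{E} (see \cite{L} for vector spaces), since $\P(G = 0)$ is the average of $\bias(\chi \circ G)$ over the characters $\chi : B \to \torus$.
\end{proof}

Fix a prime $p$. Let $K$ be a finite unramified extension of $\Q_p$, with ring of integers $\cO$ and residue field of order $Q$. A \emph{lattice} is a finitely generated $\cO$-submodule that spans a given $K$-vector space, and it carries its Haar probability measure. The length of a finite $\cO$-module $M$ is $\log_Q |M|$.

Let $T : V_1 \times \cdots \times V_j \to V_0$ be $K$-multilinear, where $1 \leq j \leq d$. We say $T$ has \emph{rank one} if $T(x) = f(x_I) g(x_{[j] \setminus I})$ for some nonempty $I \subset [j]$, with $f$ scalar-valued. Here $g$ is a constant vector if $I = [j]$. Given lattices $L_i \subset V_i$, call $T$ \emph{integral} if $T(L_1, \dots, L_j) \subset L_0$. The two factors of an integral rank-one map may be taken integral. Define
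\[
  \alpha(T) = -\log_Q \P_{x \in L_1 \times \cdots \times L_j} (T(x) \in L_0),
\]
and let $\nu(T)$ be the least value of $\sum_s c_s$ over all expressions
\begin{equation}\label{eq:nu}
  T = T_0 + \sum_{s \geq 1} p^{-c_s} T_s
\end{equation}
in which $T_0$ is integral, each other $T_s$ is integral of rank one, and the $c_s$ are positive integers. Both quantities depend on the lattices. For linear $T$ both equal the length of $(TL_1 + L_0)/L_0$, by Smith normal form. We write $T \circ_i S$ for the result of substituting a multilinear map $S$, in new variables, into the $i$th argument of $T$.

\begin{lemma}\label{lem:nu}
\leavevmode
\begin{enumerate}[(1)]
  \item $\nu(T + T') \leq \nu(T) + \nu(T')$ and $\alpha(T) \leq \nu(T)$.
  \item $\nu(T \circ_i S) \leq 2\nu(T) + 2\nu(S)$.
  \item Suppose $T$ is defined over $\Z_p$ and $[K : \Q_p] = \ell$. Then its extension $T_\cO$ satisfies $\alpha(T_\cO) \leq \ell^d \alpha(T)$ and $\nu(T) \leq \ell\, \nu(T_\cO)$.
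\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim is clear. For the second, $\alpha$ is subadditive by Lemma~\ref{lem:bias}(3), and an integral form $f$ takes a value in $p^c\cO$ with probability at least $Q^{-c}$.

(2) Write $T = \sum_{s \geq 0} p^{-c_s} T_s$ and $S = \sum_{t \geq 0} p^{-c'_t} S_t$ as in \eqref{eq:nu}, with $c_0 = c'_0 = 0$. Charge each product to the factor with the larger denominator:
\begin{align*}
  T \circ_i S = T_0 \circ_i S_0
  &+ \sum_{s \geq 1} p^{-c_s} T_s \circ_i \Bigl( \sum_{c'_t \leq c_s} p^{-c'_t} S_t \Bigr) \\
  &+ \sum_{t \geq 1} \Bigl( \sum_{c_s < c'_t} p^{-c_s} T_s \Bigr) \circ_i p^{-c'_t} S_t.
\end{align*}
A composite has rank one if either constituent does. The terms of the two outer sums therefore have rank one, with denominators at most $p^{2c_s}$ and $p^{2c'_t}$.

(3) Let $\omega_1 = 1, \omega_2, \dots, \omega_\ell$ be a $\Z_p$-basis of $\cO$. Expanding each argument in this basis writes $T_\cO$ as an $\cO$-combination of $\ell^j$ values of $T$, so the first claim follows from Lemma~\ref{lem:bias}(3). Let $\psi : K \to \Q_p$ be the first coordinate. Then $T = \psi \circ T_\cO$ at $\Q_p$-points, and if $f = \sum_i \omega_i f_i$ then
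\begin{equation}\label{eq:descent}
  \psi(fg) = \sum_{i=1}^{\ell} f_i \, \psi(\omega_i g).
\end{equation}
This gives the second claim.
\end{proof}

\section{Jets}\label{sec:jets}

Let $\cJ = \cO[t_1, \dots, t_d]/(t_1^2, \dots, t_d^2)$ and $t_I = \prod_{i \in I} t_i$. A \emph{jet} in a module $V$ is an element $X = \sum_{I \neq \emptyset} t_I X_I$ of $V \otimes \cJ$ with no constant term. A \emph{formal map} $E$ between $K$-vector spaces $V$ and $V'$ is a list of multilinear maps $E_j : V^j \to V'$ for $1 \leq j \leq d$, not necessarily symmetric. It acts on jets by
\[
  E(X)_I = \sum_{\pi} E_{|\pi|}(X_J : J \in \pi),
\]
where $\pi$ runs over the partitions of $I$, with blocks listed in order of their least elements. Formal maps can be composed:
\[
  (E \circ E')_j(v) = \sum_{\pi} E_{|\pi|}\bigl(E'_{|J|}(v_J) : J \in \pi\bigr),
\]
the sum being over partitions of $[j]$. The map $E$ is invertible if $E_1$ is. A polynomial map $P$ has a \emph{Taylor map} $E$ at each point $b$, consisting of its successive derivatives, and $P(b + X) = P(b) + E(X)$.

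Fix lattices $L \subset V$ and $L' \subset V'$ and write $D = E_1$. For a random jet $X$ in $L$, put
\[
  \gamma(E) = -\log_Q \P\bigl(E(X) \text{ is a jet in } L'\bigr), \qquad
  \exc(E) = \gamma(E) - (2^d - 1)\nu(D).
\]
The \emph{excess} $\exc(E)$ measures the failure of smoothness.

Call $E$ \emph{normalized} if $D$ is invertible and $DL \supseteq L'$. Any $E$ can be normalized. First adjoin unused variables or zero components to make $\dim V = \dim V'$. Then put $D$ in Smith normal form and replace each diagonal entry that lies in $\cO$ by $1$. This changes $D$ by an integral map. It preserves $\gamma(E)$ and $\nu(D)$, and also $DL + L'$ apart from the new summands.

\begin{lemma}\label{lem:inverse}
Let $E$ be normalized, with inverse $\Psi$. Then $\alpha(\Psi_j) \leq \exc(E)$ for each $j$, where $\Psi_j$ is viewed as a map from $(L')^j$ to $L$. In particular the excess of any formal map is nonnegative.
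\end{lemma}
\begin{proof}
The bijection $X \mapsto E(X)$ is triangular, with $D$ in each of the $2^d - 1$ diagonal positions. Also $D^{-1}L'$ has index $Q^{\nu(D)}$ in $L$. Changing variables, for a random jet $Y$ in $L'$ we get
\[
  \P\bigl(\Psi(Y) \text{ is a jet in } L\bigr) = Q^{-\exc(E)}.
\]
If all coefficients of $Y$ except $Y_{\{1\}}, \dots, Y_{\{j\}}$ are fixed, then $\Psi(Y)_{[j]}$ is multiaffine in these, with $j$-linear part $\Psi_j$. Apply Lemma~\ref{lem:bias}(2).
\end{proof}

We next find points of small excess. A \emph{triangular system} consists of lattices $L_1, \dots, L_m$, where $m \leq d+1$, and polynomial maps $P_j(x_1, \dots, x_j)$ with target lattices $M_j$. We require $P_j$ to be linear in $x_j$ and of total degree at most $d$ in the other variables. A \emph{solution} is a point $b \in \bigoplus_j L_j$ with $P_j(b) \in M_j$ for all $j$. Put
\[
  \lambda_j(b) = \nu\bigl(P_j(b_1, \dots, b_{j-1}, \cdot)\bigr), \qquad \lambda(b) = \sum_j \lambda_j(b).
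\]
Let $E^b$ be the Taylor map of $(P_1, \dots, P_m)$ at $b$. Its linear part is block triangular, so $\nu(E^b_1) \geq \lambda(b)$. Hence
\begin{equation}\label{eq:exc}
  0 \leq \exc(E^b) \leq \gamma(E^b) - (2^d - 1)\lambda(b).
\end{equation}

These quantities depend only on $b$ modulo a large power $p^N$, so we may work in the finite modules $G_j = L_j/p^N L_j$. For a random variable $Y$ in a finite set $G$, put $\df(Y) = \log_Q |G| - H(Y)$, with entropy taken to base $Q$. Define $\df(Y \mid Y')$ similarly. This quantity is nonnegative, obeys the chain rule, and increases under further conditioning. If the value of $Y'$ confines $Y$ to a set of density $Q^{-\theta(Y')}$, then $\df(Y \mid Y') \geq \E\, \theta(Y')$.

\begin{lemma}\label{lem:point}
Let $h \geq d$ be an integer and assume $Q \geq 4h^{d+1}$. Every triangular system has a random solution $b$ such that, with $\rho_j = \E \lambda_j(b)$,
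\begin{enumerate}[(1)]
  \item $\df(b_1, \dots, b_j) \ll \rho_1 + \cdots + \rho_j$ for each $j$,
  \item $\E\, \gamma(E^b) \leq (2^d - 1 + O(1/h))(\rho_1 + \cdots + \rho_m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n_j = 2h^j$. We choose polynomials $X_1, \dots, X_m$ in $s = (s_1, \dots, s_d)$ one after another. Consider the polynomials with coefficients in $G_j$ and degree less than $n_j$ in each variable. Given $X_1, \dots, X_{j-1}$, let $\cN_j$ be the submodule of those $X_j$ for which $P_j(X_1, \dots, X_j)$ vanishes identically modulo $M_j$. Choose $X_j$ uniformly from $\cN_j$, and let $b = X(0)$. The law of $X = (X_1, \dots, X_m)$ is invariant under translations of $s$ by $\cO^d$.

The polynomial $P_j(X_1, \dots, X_j)$ has degree less than $n_j + dn_{j-1} \leq Q$ in each variable. Let $\Gamma \subset \cO$ consist of $n_j + dn_{j-1}$ elements that are distinct modulo $p$. Identical vanishing is then equivalent to vanishing on $\Gamma^d$. Writing $\colen$ for the length of the quotient by a submodule, we obtain
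\[
  \colen \cN_j \leq \sum_{u \in \Gamma^d} \lambda_j(X(u)).
\]
Let $\cN_j(u)$ be the image of $\cN_j$ under the map $X_j \mapsto X_j(u + t) \in G_j \otimes \cJ$. If $\Gamma' \subset \Gamma$ has $n_j/2$ elements, these maps for $u \in (\Gamma')^d$ are jointly bijective on the module of all our polynomials, by Hermite interpolation. So
\[
  \colen \cN_j \geq \sum_{u \in (\Gamma')^d} \colen \cN_j(u).
\]
Taking expectations and using translation invariance,
\[
  \E \colen \cN_j(0) \leq 2^d (1 + d/h)^d \rho_j.
\]

Let $\bar X_j = X_j(t) \in G_j \otimes \cJ$. Given $X_1, \dots, X_{j-1}$, it is uniform on $\cN_j(0)$. The chain rule now gives
\begin{equation}\label{eq:def}
  \df(\bar X_1, \dots, \bar X_j) \leq (2^d + O(1/h)) (\rho_1 + \cdots + \rho_j),
\end{equation}
and (1) follows because $b_i$ is the constant term of $\bar X_i$. On the other hand, $b$ is a solution, so $\df(b_j \mid b_1, \dots, b_{j-1}) \geq \rho_j$. Also $E^b(\bar X - b)$ is a jet in $\bigoplus_j M_j$, so $\df(\bar X - b \mid b) \geq \E\, \gamma(E^b)$. Thus
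\[
  \df(\bar X) \geq \rho_1 + \cdots + \rho_m + \E\, \gamma(E^b).
\]
Comparing with \eqref{eq:def} proves (2).
\end{proof}

\section{The structure theorem for lattices}\label{sec:lattice}

\begin{theorem}\label{thm:lattice}
There is a constant $Q_0 = Q_0(k)$ such that, if $Q \geq Q_0$ or $\cO = \Z_p$, every multilinear map $T$ with at most $d$ arguments satisfies $\nu(T) \ll \alpha(T)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nu}(3), the case $\cO = \Z_p$ follows from the other case by an extension of bounded degree. So let $Q \geq Q_0 = 4h^{d+1}$. We prove $\nu(T) \leq C\alpha(T)$, where $h$ and $C$ are constants to be chosen. If $\alpha(T) = 0$ then $T$ is integral. The positive values of $\alpha$ are bounded away from zero by Lemma~\ref{lem:bias}(1). We may therefore assume that $a = \alpha(T) > 0$ and that the inequality holds for all maps with $\alpha \leq a/2$.

Let $T$ have $j$ arguments. Choose $z$ uniformly, modulo a large power of $p$, subject to $T(z) \in L_0$. Then $\df(z) = a$. Consider the triangular system
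\[
  P_i(x_1, \dots, x_i) = T(x_1, \dots, x_i, z_{i+1}, \dots, z_j) \qquad (1 \leq i \leq j),
\]
with every target lattice equal to $L_0$. Given $z$, choose $b$ by Lemma~\ref{lem:point}. Let $\rho_i$ now denote the expectation of $\lambda_i(b)$ over both choices.

The point $y = (b_1, \dots, b_{i-1}, z_i, \dots, z_j)$ satisfies $T(y) \in L_0$. Its other coordinates therefore confine $z_i$ to a submodule of colength $\lambda_i(b)$. Hence
\[
  \rho_i \leq \df(y) \leq \df(z) + \df(b_1, \dots, b_{i-1} \mid z) \leq a + O(\rho_1 + \cdots + \rho_{i-1}),
\]
and so $\sum_i \rho_i \ll a$. By Lemma~\ref{lem:point}(2), \eqref{eq:exc} and Markov's inequality, we can fix $z$ and $b$ so that $E = E^b$ satisfies
\[
  \nu(E_1) \leq \gamma(E) \leq C_1 a, \qquad \exc(E) \leq C_1 a/h,
\]
where $C_1$ depends only on $k$.

Normalize $E$ and let $\Psi$ be its inverse. If $h \geq 2C_1$, then Lemma~\ref{lem:inverse} and the inductive hypothesis give $\nu(\Psi_i) \leq CC_1 a/h$ for all $i$. The identity $\Psi \circ E = \id$ says that, for $2 \leq i \leq d$,
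\[
  E_i = -E_1 \sum_{|\pi| \geq 2} \Psi_{|\pi|}(E_{|J|} : J \in \pi).
\]
By Lemma~\ref{lem:nu} and induction on $i$, it follows that $\nu(E_i) \ll a(1 + C/h)$. Now $P_j = T$, so up to an integral map $T$ is a component of the restriction of $E_j$ to $L_1 \times \cdots \times L_j$. Thus $\nu(T) \leq C_2 a (1 + C/h)$, with $C_2$ depending only on $k$. Take $C = 2C_2$ and $h \geq \max(d, 2C_1, C)$.
\end{proof}

The theorem also shows that a small excess allows jets to be extended, up to a small error.

\begin{lemma}\label{lem:lift}
Assume $Q \geq Q_0$, and let $E$ be a formal map with lattices $L$ and $L'$. Let $j \leq d$. Let $X = \sum_{\emptyset \neq I \subsetneq [j]} t_I X_I$, where each $X_I$ is a multilinear function of $(v_i)_{i \in I}$ and each $v_i$ ranges over some lattice. Suppose that $\exc(E) \leq \theta$, and that for all $I \subsetneq [j]$ we have
\[
  \nu(X_I) \leq \theta \text{ with target } L, \qquad \nu(E(X)_I) \leq \theta \text{ with target } L'.
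\]
Then $\nu(E(X)_{[j]}) \ll \theta$ with target $E_1 L + L'$.
\end{lemma}
\begin{proof}
Normalizing $E$ preserves the hypotheses up to a constant and does not change $E(X)_{[j]}$. After doing so the target is $E_1 L$. Let $\Psi = E^{-1}$ and $Y = E(X)$. Then
\[
  0 = X_{[j]} = E_1^{-1} Y_{[j]} + \sum_{|\pi| \geq 2} \Psi_{|\pi|}(Y_J : J \in \pi).
\]
We have $\nu(\Psi_i) \ll \theta$ by Lemma~\ref{lem:inverse} and Theorem~\ref{thm:lattice}. So Lemma~\ref{lem:nu} gives $\nu(E_1^{-1} Y_{[j]}) \ll \theta$ with target $L$.
\end{proof}

\section{From lattices to finite modules}\label{sec:pairs}

Fix a power of two $w \geq 2$. A \emph{pair} $\sA = (L, R)$ consists of lattices with $p^w L \subset R \subset L$. It presents the finite module $L/R$. For $0 \leq \tau \leq w$ put
\[
  \sA[\tau] = L \cap p^{-\tau} R,
\]
so that $\sA[0] = R$ and $\sA[w] = L$. Every pair has a \emph{grading} $L = \bigoplus_{\tau=0}^w L^{(\tau)}$ with $R = \bigoplus_\tau p^\tau L^{(\tau)}$. We identify a lattice $L$ with the pair $(L, L)$.

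A multilinear map $T : \sA_1 \times \cdots \times \sA_j \to \sB$ is a \emph{morphism} if, for all $i$ and $\tau$, it is integral as a map
\begin{equation}\label{eq:morphism}
  \sA_1[w] \times \cdots \times \sA_i[\tau] \times \cdots \times \sA_j[w] \to \sB[\tau].
\end{equation}
This says exactly that $T$ induces a map of the finite modules. Equivalently, $T$ maps each \emph{cell} $L_1^{(\tau_1)} \times \cdots \times L_j^{(\tau_j)}$ into $\sB[\min_i \tau_i]$. Our aim is to replace rank-one maps by rank-one morphisms.

\begin{proposition}\label{prop:pairs}
Let $h \geq d$ and $Q \geq \max(Q_0, 4h^{d+1})$. Let $F : \sA_1 \times \cdots \times \sA_d \to \sB$ be a morphism. Suppose that
\[
  F = \sum_{s=1}^r p^{-c_s} f_s g_s, \qquad c_s \geq w/2, \qquad \sum_s c_s \leq a,
\]
where each $f_s g_s$ has rank one and is integral from $\prod_i \sA_i[w]$ to $\sB[0]$. Then $F$ is the sum of $O(r \log w)$ rank-one morphisms and a map $F'$ such that, for these same lattices,
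\[
  \nu(F') \leq w^{O(1)} a/h.
\]
If the gradings of the $\sA_i$ involve at most $n'$ values of $\tau$, then $\log w$ may be replaced by $n'$.
\end{proposition}

We need two preliminaries. The first substitutes for a Smith normal form, which a linear map of pairs need not have.

\begin{lemma}\label{lem:cover}
Let $\sigma, \eta \geq 0$ be integers. Let $D$ be a linear map of rank at most $r$ such that $p^\sigma D : \sA \to \sC$ is a morphism. There is a subspace $V$ of dimension at most $2r(\sigma + 2\eta)/(\eta + 1)$ such that, for all $\tau$,
\[
  D\sA[\tau] \subset D(V \cap p^{-2\eta}\sA[\tau]) + \sC[\tau].
\]
\end{lemma}
\begin{proof}
Let $(G_\tau)$ be a finite chain of modules, and $\Lambda$ a lattice with $DG_\tau \subset p^{-\sigma-\eta}\Lambda$. We claim that there is a subspace $U$ of dimension at most $r(\sigma + 2\eta)/(\eta+1)$ with
\[
  DG_\tau \subset D(U \cap p^{-\eta} G_\tau) + \Lambda \qquad \text{for all } \tau.
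\]
Put $\Lambda_0 = \Lambda \cap \im D$ and start with $N = p^\eta \Lambda_0$. Go through the chain from its smallest member upwards. As long as some $v$ in the current member has $p^\eta Dv \notin N$, adjoin $v$ to $U$ and $Dv$ to $N$. Each step increases the length of $N/p^\eta\Lambda_0$ by at least $\eta + 1$. Since $N \subset p^{-\sigma-\eta}\Lambda_0$ throughout, the claim follows.

Apply the claim first with $G_\tau = \sA[\tau]$ and $\Lambda = p^\eta \sC[w]$. Each element of $\sA[\tau]$ is then the sum of an element of $U \cap p^{-\eta}\sA[\tau]$ and an element $x$ of
\[
  W_\tau = p^{-\eta}\sA[\tau] \cap D^{-1}(p^\eta \sC[w]).
\]
The modules $p^\tau W_\tau$ form a decreasing chain in $p^{-\eta}\sA[0]$. Apply the claim to this chain with $\Lambda = \sC[0]$, obtaining $U'$. There is then $v \in U' \cap p^{-\eta} W_\tau$ with $D(x - v) \in p^{-\tau}\sC[0]$. Both $Dx$ and $Dv$ lie in $\sC[w]$, so $D(x - v) \in \sC[\tau]$. Take $V = U + U'$.
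\end{proof}

The second preliminary is a language for errors. With $a$ and $h$ as in the proposition, call a map of lattices \emph{nearly integral} if $\nu \leq w^{O(1)} a/h$. Call a map of pairs a \emph{near-morphism} if all the maps \eqref{eq:morphism} are nearly integral. There are only $w^{O(1)}$ cells, so this too can be checked cell by cell. The exponent $O(1)$ may grow when we use the following rules, but every map below is reached by a chain of boundedly many uses.

\begin{enumerate}[(N1)]
  \item Sums of $w^{O(1)}$ nearly integral maps are nearly integral, as are composites of $O(1)$ of them. The same holds for near-morphisms. This is Lemma~\ref{lem:nu}.
  \item Let $\iota$ be an injective linear map. If $\iota \circ T$ is nearly integral with target $\Lambda$, then $T$ is nearly integral with target $\iota^{-1}\Lambda$. Indeed $\Lambda \cap \im \iota$ is a direct summand of $\Lambda$, and we can compose with a retraction.
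  \item A near-morphism $T$ can be written $T^0 + T^1$, where $T^0$ is a morphism and $T^1$ is \emph{negligible}. By this we mean that $p^{-w} T^1$ is nearly integral for the lattices $\sA_i[w]$ and $\sB[w]$. To see this, use \eqref{eq:nu} on each cell, and note that $c_s + w \leq (w+1)c_s$.
  \item Let $T$ and $S$ be near-morphisms, and suppose $S$ takes values in a subspace $U$. Then $T \circ_i S$ is the sum of at most $\dim U$ rank-one morphisms and a negligible map.
\end{enumerate}
To prove (N4), use (N2) to view $S$ as a near-morphism into the pair obtained by intersecting its target with $U$, and then apply (N3). The map $T^1 \circ_i S + T^0 \circ_i S^1$ is negligible. The coordinate projections for a graded basis of the pair in $U$ are morphisms, and they split $T^0 \circ_i S^0$ into $\dim U$ rank-one morphisms.

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Let $\sA = \bigoplus_i \sA_i$ and $L = \sA[w]$, and regard $F$ as a polynomial map on $L \otimes K$. Take the $f_s$ and $g_s$ integral, and define the polynomial map
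\[
  f = (p^{-c_s - 2w} f_s)_{s=1}^r : L \otimes K \to K^r.
\]
The \emph{scales} are the numbers $\sigma \in \{0, 1, 2, 4, \dots, 2w\}$. For each scale put
\[
  \sA^\sigma = \sA \oplus p^\sigma L, \qquad \sB^\sigma = p^\sigma \sB \oplus \cO^r.
\]
The identity maps $\sA^{\sigma'} \to \sA^\sigma$ and $\sB^{\sigma'} \to \sB^\sigma$ are morphisms when $\sigma' \geq \sigma$. We will construct, for each $\sigma$, a low-rank change of variables after which $F$ is essentially divisible by $p^\sigma$, and then compare consecutive scales.

\medskip\noindent\emph{Step 1: a base point.}
Consider the following triangular system. Its first $d$ blocks of variables make up $y \in L$, with equations $f(y) \in \cO^r$. Each component of $f$ is assigned to the last block that it involves. The final block $\zeta$ consists of a variable $\zeta_{\sigma,\tau} = (\xi, \upsilon) \in \sA^\sigma[\tau]$ for every scale $\sigma$ and every $0 \leq \tau \leq w$, with equation
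\begin{equation}\label{eq:tangent}
  \bigl(dF_y(\xi),\, df_y(\xi + \upsilon)\bigr) \in \sB^\sigma[\tau].
\end{equation}
Here $dF_y$ and $df_y$ are the derivatives at $y$.

Suppose $y \in L$ and $f(y) \in \cO^r$. By the product rule, $dF_y$ differs from
\[
  \Delta_y = \sum_s p^{-c_s} g_s(y)\, (df_s)_y
\]
by a map sending $L$ into $p^{2w}\sB[0]$. Now $\Delta_y$ has rank at most $r$, and $dF_y : \sA \to \sB$ is a morphism. So the image of $\sA[\tau]$ in $\sB[\tau]/p^\sigma\sB[\tau]$ has length at most $r\sigma \leq 4a$. Moreover $\sum_s (c_s + 2w) \leq 5a$. It follows that $\lambda \leq w^{O(1)} a$ at every solution.

By Lemma~\ref{lem:point} there is a solution $(b, \zeta)$ at which
\[
  \gamma - (2^d - 1)\lambda \leq w^{O(1)} a/h.
\]
Replacing $\zeta$ by $0$ does not change $\lambda$. Nor does it increase $\gamma$: for each jet in $y$, the admissible jets at $\zeta$ form either the empty set or a coset of the admissible jets at $0$. By \eqref{eq:exc}, the Taylor map $\hat E$ of the system at $(b, 0)$ has excess at most $w^{O(1)} a/h$. Note that $\hat E_1$ is block diagonal with respect to $y$ and the $\zeta_{\sigma,\tau}$.

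Let $E$ be the Taylor map at $0$ of
\[
  (x, u) \mapsto \bigl(F(b + x),\, f(b + x + u)\bigr),
\]
modified by putting $\Delta_b$ in place of $dF_b$. Then $D = E_1$ has rank at most $2r$. Let $\tilde F$ be the first component of $E$, which depends only on $x$. Each $\tilde F_j : \sA^j \to \sB$ is a morphism, and $\tilde F_d$ restricts to $F$ on $\sA_1 \times \cdots \times \sA_d$.

\medskip\noindent\emph{Step 2: approximate inverses.}
Fix a scale $\sigma$ and put $\eta = \lfloor \sigma/\kappa \rfloor$, where $\kappa = \kappa(k) \geq 2$ is a large constant chosen in Step~4. Call a formal map \emph{$\sigma$-tame} if its components become near-morphisms on multiplication by $p^{O(\eta)}$. The constants in the exponents $O(\eta)$ will not depend on $\kappa$.

There is a subspace $V$ of dimension $O(\kappa r)$ such that, for all $\tau$,
\begin{equation}\label{eq:V}
  \Lambda_\tau := D\sA^\sigma[\tau] + \sB^\sigma[\tau] \subset D(V \cap p^{-2\eta}\sA^\sigma[\tau]) + \sB^\sigma[\tau].
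\end{equation}
To obtain it, apply Lemma~\ref{lem:cover} with $\sC = p^\sigma \sB \oplus (\cO^r + df_b(p^\sigma L))$. Then adjoin at most $r$ vectors $(0, u)$, with $u \in p^\sigma L$, whose images generate $df_b(p^\sigma L)$.

Using \eqref{eq:V} on a basis of $\Lambda_\tau$, choose a $V$-valued linear map $S_\tau$ with
\begin{equation}\label{eq:S}
  S_\tau \Lambda_\tau \subset p^{-2\eta}\sA^\sigma[\tau], \qquad (\id - DS_\tau)\Lambda_\tau \subset \sB^\sigma[\tau].
\end{equation}
Let $\sH$ be the pair with $\sH[\tau] = \sA^\sigma[\tau] \cap D^{-1}\sB^\sigma[\tau]$. Define a linear map $\Pi$ to be $\id - S_\tau D$ on the $\tau$th graded piece of $\sA^\sigma$. By \eqref{eq:S}, $p^{2\eta}\Pi : \sA^\sigma \to \sH$ is a morphism. Also $\Pi - \id$ takes values in $V$.

\medskip\noindent\emph{Step 3: solving the equations at scale $\sigma$.}
We construct a formal map $\Phi$, with $\Phi_1 = \id$ and $\Phi_j$ taking values in $V$ for $j \geq 2$, such that
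\[
  \Phi : \sH \to \sA^\sigma \quad \text{and} \quad E \circ \Phi : \sH \to \sB^\sigma \quad \text{are $\sigma$-tame.}
\]
In degree one this holds by the definition of $\sH$. Suppose it holds in degrees less than $j$. Then $(E \circ \Phi)_j = D\Phi_j + \Omega$, where $\Omega$ involves only the components already constructed. Fix a cell of $\sH^j$, with indices $\tau_1, \dots, \tau_j$, and let $\tau = \tau_i$ be the smallest index. It is enough to prove that
\begin{equation}\label{eq:Omega}
  p^{O(\eta)}\Omega \text{ is nearly integral from this cell to } \Lambda_\tau.
\end{equation}
For then, by \eqref{eq:S}, we can take $\Phi_j = -S_\tau\Omega$ on the cell.

For $v$ in the cell and a suitable constant $C$, consider the jet
\[
  Z = \sum_{\emptyset \neq I \subsetneq [j]} t_I\, p^{C|I|\eta}\, \Phi_{|I|}(v_I).
\]
Then $E(Z)_{[j]} = p^{Cj\eta}\Omega$. For $I \subsetneq [j]$, the maps $Z_I$ and $E(Z)_I$ are nearly integral into $\sA^\sigma[w]$ and $\sB^\sigma[w]$ respectively. If $i \in I$, they are nearly integral into $\sA^\sigma[\tau]$ and $\sB^\sigma[\tau]$.

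Write $Z = (X, U) + (\Xi, \Upsilon)$, where the second summand collects the terms containing $t_i$, and put $Y = X + U$. Since $t_i^2 = 0$, the part of $E(Z)$ not containing $t_i$ is $E(X, U)$, whose second component is $f(b + Y) - f(b)$. The part containing $t_i$ is
\begin{equation}\label{eq:part}
  \bigl(dF_{b+X}(\Xi) + (\Delta_b - dF_b)\Xi,\; df_{b+Y}(\Xi + \Upsilon)\bigr).
\end{equation}
The coefficients of $(\Delta_b - dF_b)\Xi$ are nearly integral into $p^\sigma\sB[\tau]$. So are those of $dF_{b+Y}(\Xi) - dF_{b+X}(\Xi)$. Indeed, each is a bounded sum of values of the morphisms $\tilde F_l$. In each such value one argument comes from $\Xi$ and is nearly integral into $\sA[\tau]$, one comes from $U$ and is nearly integral into $p^\sigma L$, and the rest are nearly integral into $L$. So, up to maps that are nearly integral into $\sB^\sigma[\tau]$, the expression \eqref{eq:part} equals
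\[
  \bigl(dF_{b+Y}(\Xi),\; df_{b+Y}(\Xi + \Upsilon)\bigr).
\]
This is the left side of \eqref{eq:tangent}.

We may therefore apply Lemma~\ref{lem:lift} to $\hat E$ and the jet whose $y$-part is $Y$, whose $\zeta_{\sigma,\tau}$-part is $(\Xi, \Upsilon)$, and whose other parts are zero. Project the conclusion to the $(\sigma,\tau)$ equation. As $\hat E_1$ is block diagonal, and $dF_b - \Delta_b$ maps $L$ into $p^\sigma \sB[\tau]$, the target lattice projects to $\Lambda_\tau$. This proves \eqref{eq:Omega}.

\medskip\noindent\emph{Step 4: comparing scales.}
Let $\iota : \sA \to \sA^\sigma$ be the inclusion $x \mapsto (x, 0)$. Put $Y^\sigma = \Phi \circ \Pi\iota$, and let $T^\sigma$ be the first component of $(E \circ Y^\sigma)_d$. Both $Y^\sigma : \sA \to \sA^\sigma$ and $E \circ Y^\sigma : \sA \to \sB^\sigma$ are $\sigma$-tame, and $Y^\sigma - \iota$ takes values in $V$.

Let $\sigma'$ be the scale after $\sigma$, with associated $\eta'$ and $V'$. Put $\Theta = \Phi^{-1} \circ Y^{\sigma'}$, where $\Phi$ belongs to the scale $\sigma$. Then
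\begin{align*}
  \Theta_j &= Y^{\sigma'}_j - \sum_{|\pi| \geq 2} \Phi_{|\pi|}(\Theta_{|J|} : J \in \pi), \\
  D\Theta_j &= (E \circ Y^{\sigma'})_j - \sum_{|\pi| \geq 2} (E \circ \Phi)_{|\pi|}(\Theta_{|J|} : J \in \pi).
\end{align*}
By induction on $j$, using (N2) for the injection $(\id, D)$, these identities show that $\Theta : \sA \to \sH$ is $\sigma'$-tame. The first also shows that $\Theta - \Pi\iota$ takes values in $V + V'$.

Let $G$ be the first component of $E \circ \Phi$, a $\sigma$-tame map $\sH \to p^\sigma\sB$. We have
\[
  T^{\sigma'} - T^\sigma = (G \circ \Theta)_d - (G \circ \Pi\iota)_d.
\]
Expanding the right side gives $O(1)$ composites, each of which contains a component of $\Theta - \Pi\iota$. Up to the order of the variables, each has the form $p^{\sigma - O(\eta')}\, T \circ_i S$. Here $T$ is a near-morphism into $\sB$, and $S$ is a near-morphism with values in $V + V'$. Either $\sigma' = 2\sigma$ or $\eta' = 0$, so the exponent $\sigma - O(\eta')$ is nonnegative if $\kappa$ is large enough. By (N4), $T^{\sigma'} - T^\sigma$ is then the sum of $O(\kappa r)$ rank-one morphisms and a negligible map.

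The same is true of $T^0 - \tilde F_d$, since $\tilde F$ consists of morphisms and $Y^0 - \iota$ consists of near-morphisms with values in a space of dimension $O(\kappa r)$. Finally, $T^{2w}$ is $p^{2w - O(w/\kappa)}$ times a near-morphism into $\sB$, so it is negligible if $\kappa$ is large enough. Fix such a $\kappa$.

Summing over the $O(\log w)$ scales, $\tilde F_d$ is the sum of $O(r \log w)$ rank-one morphisms and a negligible map. A negligible map is nearly integral into $p^w\sB[w] \subset \sB[0]$. Restricting to $\sA_1 \times \cdots \times \sA_d$ proves the first assertion.

For the second assertion, use only the scales $0$ and $2w$, and take $\eta = 0$ at both. In each of the at most $n' + 1$ nonzero graded pieces of $\sA^\sigma$, choose at most $2r$ vectors whose images under $D$ generate the image of that piece. Their span $V$ has dimension $O(n'r)$ and satisfies \eqref{eq:V}. The rest of the proof is unchanged.
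\end{proof}

\section{The structure theorem}

Suppose first that the $A_i$ are $p$-groups. Write $A_i = L_i/R_i$, where $L_i$ is a $\Z_p$-lattice and $R_i \subset pL_i$. Grade $L_i$ according to the orders $p^\tau$ of the cyclic factors. Identify the $p$-power torsion of $\torus$ with $\Q_p/\Z_p$, and lift $\phi$ to a multilinear form $\tilde\phi : L_1 \times \cdots \times L_k \to \Q_p$. The forms that arise in this way are those that take values in $\Z_p$ whenever some argument lies in $R_i$.

Put $F(x_{[d]}) = \tilde\phi(x_{[d]}, \cdot)$. This is a morphism from the pairs $(L_i, R_i)$, $i \leq d$, to the pair $\sB = (R_k^*, L_k^*)$ of dual lattices. With target $L_k^*$ we have
\[
  \alpha(F) = \log_p \bias(\phi)^{-1} = a.
\]
Apply Theorem~\ref{thm:lattice}, and change the lift by an integral form. We obtain
\begin{equation}\label{eq:free}
  \tilde\phi = \sum_s p^{-c_s} f_s g_s, \qquad c_s \geq 1, \qquad \sum_s c_s \ll a,
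\end{equation}
where $f_s$ and $g_s$ are integral forms in complementary nonempty sets of variables.

For general groups, $\phi$ is the sum of its $p$-primary components $\phi_p$, and $\bias(\phi) = \prod_p \bias(\phi_p)$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Apply \eqref{eq:free} to each $\phi_p$. Take the $p$-part of $\tilde A_i$ to be $L_i/p^N L_i$, with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We will find a multilinear $\phi' : A_{[k]} \to \torus$ with $\log_p \bias(\phi')^{-1} \leq a/2$, such that $\phi - \phi'$ has a decomposition satisfying the stated bounds. This suffices. On iterating, the bounds sum geometrically, and the remainder is eventually zero by Lemma~\ref{lem:bias}(1).

Start from \eqref{eq:free}. Let $w_s$ be the least power of two that is at least $\max(2, c_s)$. In the $s$th term, project every variable to the sum of the graded pieces with $\tau > w_s$. The resulting form is either zero, or has $c_s < n$ and induces a map on $A_{[k]}$ that factors through $m_{p^{c_s}}$. Subtract all these forms from $\tilde\phi$. Their number, and the sum of their exponents $c_s$, are both $O(a)$.

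Next we split what is left according to the smallest index of a cell. Let $w$ run over the powers of two with $2 \leq w \leq 2n$. Put $w^- = w/2$, except that $2^- = 0$. For $i \in [k]$, consider the \emph{box} of cells $(\tau_1, \dots, \tau_k)$ with
\[
  w^- < \tau_i \leq w, \qquad \tau_l > w \quad (l < i), \qquad \tau_l > w^- \quad (l > i).
\]
These boxes partition the nonzero cells, and each spans a product of direct summands of the $L_l$. On such a box the remaining form is the restriction of
\[
  \sum_{s \,:\, w_s \geq w} p^{-c_s} f_s g_s.
\]
All these terms have $c_s \geq w/2$. If $r_w$ is their number, then
\begin{equation}\label{eq:rw}
  \sum_w w r_w \leq 2\sum_s w_s \ll a.
\end{equation}
Since $\tau_i \leq w$, the form takes values in $p^{-w}\Z_p$ on the box. It therefore remains a morphism when each $R_l$ is replaced by $R_l + p^w L_l$, and we now have pairs in the sense of Section~\ref{sec:pairs}.

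Let $h = w^C$, where $C$ is a large constant. Choose $\cO$ of the least degree $\ell$ for which $Q \geq \max(Q_0, 4h^{d+1})$. Then $\ell \ll 1 + C\log_p w$. Apply Proposition~\ref{prop:pairs} over $\cO$. It writes the form on the box as a sum of $O(r_w \min(n', \log w))$ rank-one morphisms and a remainder with $\nu \leq w^{O(1) - C} a$.

Write one of these morphisms as a form $p^{-c} fg$, where $f$ and $g$ are integral and neither is divisible by $p$. We may discard it if $c \leq 0$. Each of $f$ and $g$ takes a unit value. The morphism property therefore forces each of them to vanish modulo $p^c$ whenever one of its arguments lies in $(R_l + p^w L_l) \otimes \cO$. In particular $c \leq \min(w, n)$. By \eqref{eq:descent}, applying $\psi$ turns this form into a sum of $\ell$ maps on $A_{[k]}$ that factor through $m_{p^c}$.

The remainder descends to a form with $\nu \leq \ell w^{O(1) - C} a$. This is at most $a/(2kw)$ if $C$ is large enough, and we fix such a $C$. Let $\phi'$ be what is left of $\phi$ after all the maps found so far have been subtracted. Summing over the boxes and using $\alpha \leq \nu$, we get $\log_p \bias(\phi')^{-1} \leq a/2$.

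The boxes belonging to $w$ contribute
\[
  O\bigl(r_w \min(n', \log w)(1 + \log_p w)\bigr)
\]
maps, each with modulus at most $p^w$. This number is $O(w r_w)$, so \eqref{eq:rw} gives $O(a)$ maps in all. Multiplying the number by $w$ and using \eqref{eq:rw} with $w \leq 2n$ gives the bound for the product of the moduli.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a nonzero component $\phi_p$. Pass to quotients so that no nonzero element of any $A_i$ annihilates it. If $p^n$ is the largest exponent among the resulting groups, then $\phi_p$ takes a value of order $p^n$. By \cite[Lemma~2.8]{E} this implies
\[
  \eps \leq \bias(\phi_p) \leq (n+1)^{k-2} p^{-n}.
\]
Hence $n \ll \log(2/\eps)$ and $p^n \ll \eps^{-1}\log^{k-2}(2/\eps)$.

Apply Theorem~\ref{thm:p} to each $\phi_p$. Part (2) is immediate. Parts (1) and (3) follow on summing over $p$, because $\sum_p \log \bias(\phi_p)^{-1} \leq \log(1/\eps)$ and $\log 2n \ll \log\log(16/\eps)$.
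\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Apply Theorem~\ref{thm:main} to $\phi(x, \chi) = \chi(F(x))$ on $A_{[k-1]} \times \hat B$, which has bias $\P(F = 0)$. Write each summand as $m_q(f(x_I), g(x_{[k-1] \setminus I}, \chi))$. For $u \in \Z/q\Z$, the character $\chi \mapsto m_q(u, g(x_{[k-1] \setminus I}, \chi))$ of $\hat B$ is an element of $B$, and it depends multilinearly on $u$ and $x_{[k-1] \setminus I}$. For each $I$, let $g_I$ be the tuple of the relevant maps $f$, and let $G_I$ be the sum of the corresponding $B$-valued maps.
\end{proof}

\section{Optimality}\label{sec:opt}

Two examples show that neither (1) nor (2) in Theorem~\ref{thm:main} can be improved, even if the other conclusions are dropped.

\begin{example}[Number of terms]
Let $A_i = (\Z/2\Z)^N$ and $\phi(x) = \frac12 \sum_{j=1}^N x_{1j} \cdots x_{kj}$. Its bias is $\eps = (1 - 2^{1-k})^N$. On groups of exponent $2$, a map that factors through $m_q$ is zero unless $q = 2$. By \eqref{eq:easy}, every decomposition has at least $\log_2(1/\eps)$ terms.
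\end{example}

\begin{example}[Size of the moduli]
Let $A_i = \Z/2^n\Z$ and $\phi(x) = x_1 \cdots x_k/2^n$. Some modulus in any decomposition must be divisible by $2^n$. Lift $x_1, \dots, x_{k-1}$ to random elements of $\Z_2$. The bias $\eps$ is at least the probability that their valuations sum to exactly $n$, so
\[
  \eps \geq \binom{n+k-2}{k-2} 2^{-n-k+1} \gg n^{k-2} 2^{-n}.
\]
In particular $\log(2/\eps) \ll n$, and therefore $2^n \gg \eps^{-1}\log^{k-2}(2/\eps)$.
\end{example}

By \eqref{eq:easy}, the only possible loss in part (3) is the factor $(\log\log(16/\eps))^2$. One logarithm counts the scales in Proposition~\ref{prop:pairs}. The other is the degree of the unramified extension needed there when $p$ is small. We do not know whether either is necessary.

\begin{problem}
Does every multilinear $\phi : A_{[k]} \to \torus$ have a decomposition with $q_1 \cdots q_r \leq \bias(\phi)^{-C_k}$, where $C_k$ depends only on $k$?
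\end{problem}

\end{document}
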